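# Polarized Raman spectra of sodium silicate glasses: Exact sum rules versus additive $Q^n$ decompositions

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact relations between the isotropic Raman spectrum of a binary silicate glass and the structure of its network, within the bond-polarizability approximation and for any system size. For a valence force field with stretching and bending terms, regular tetrahedra and random torsion angles, the zeroth and first spectral moments are explicit linear functions of the $Q^n$ fractions. They can be inverted for up to four species. The second moment contains a term which counts the bridges between unlike species, so the spectrum is not a sum of fixed $Q^n$ spectra. In the central-force limit we solve the speciation problem for an arbitrary network. Given the composition and the mechanical constants, a single spectrum in arbitrary units determines all five $Q^n$ fractions, the ratio of the two bond-polarizability derivatives and a pair correlation of the species. For Na$_2$Si$_4$O$_9$ we give a network without $Q^2$ units which, in this limit, has 30% of its high-frequency intensity at 960 cm$^{-1}$.

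## 1. Introduction

Raman scattering is one of the main probes of the polymerization of silicate glasses and melts. The quantities sought are the fractions $x_n$ of $Q^n$ units, i.e. of tetrahedra with $n$ bridging oxygens (BO) and $4-n$ non-bridging oxygens (NBO). Since the vibrational modes extend over many tetrahedra, it is not evident that the spectrum determines these fractions.

Ispas, Zotov, De Wispelaere and Kob [1] calculated the spectra of a 90-atom model of Na$_2$Si$_4$O$_9$ (NS4). They used *ab initio* and valence force field (VFF) eigenmodes together with the bond-polarizability approximation (BPA) [2,3]. The polarized bands near 520 and 1100 cm$^{-1}$ were reproduced, but the band at 920 cm$^{-1}$, assigned to $Q^2$ units, was much too strong. Kilymis et al. [4] later performed fully first-principles calculations for about 200 atoms. They found that the NBO dominate the high-frequency band and that the $Q^n$ contributions are not Gaussian. Experimental analyses can avoid assumptions on line shapes [5,6], but they still represent the spectrum as a sum of partial spectra.

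Exact results are mostly limited to fully connected networks. For these, Sen and Thorpe [7] obtained the band limits of the central-force model. Galeener and Martin [8,9] showed that the polarized intensity is concentrated at a band edge. Units containing NBO have been treated in ordered or weakly disordered structures [10,11], and a recent orthogonal decomposition of the modes concerns pure silica [12]. To our knowledge, it has not been shown for any interacting network model that the Raman spectrum determines the speciation.

The aims of the present study are: *(i)* to replace the numerical relation between structure and polarized spectrum found in Ref. [1] by identities valid for any size and composition; *(ii)* to determine how the spectrum depends on the BPA parameters; and *(iii)* to recover the speciation without assigning any band to a connected $Q^n$ species. Intensity sum rules [13], spectral moments [14] and the reduction of central-force dynamics to a connectivity matrix [7,15] are established tools. The new results are the explicit sum rules, the factorization for networks with NBO, and the inversion. No simulation was performed, and all numbers below are evaluations of closed formulas.

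## 2. Calculation procedures

### 2.1 The glass models

We consider $N$ regular SiO$_4$ tetrahedra with bond length $r$. Each oxygen belongs to one or two tetrahedra, and two tetrahedra share at most one oxygen. The network is otherwise arbitrary. The O and Si masses are $m$ and $M$.

Tetrahedron $i$ carries $k_i$ NBO. Brackets denote averages over the tetrahedra, and $\bar k=\langle k\rangle$ is fixed by the composition ($\bar k=1/2$ for NS4). We define

$$
q=k(4-k),\qquad \Gamma=\frac1N\sum_{\text{bridges }(ij)}(k_i-k_j)^2 .
$$

In a glass containing only $Q^3$ and $Q^4$ units, $\Gamma$ is the number of $Q^3$–$Q^4$ bridges per silicon.

Let $\mathbf n_b$ be the unit vector of bond $b$, directed from Si to O. Within a tetrahedron $\sum_b\mathbf n_b=0$, and distinct vectors have scalar product $-1/3$. Hence the sum $\boldsymbol\sigma$ of its NBO bond vectors satisfies

$$
|\boldsymbol\sigma|^2=\frac q3,\qquad
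\mathbf n_b\cdot\boldsymbol\sigma=\frac{4-k}{3}\ \ \text{(NBO bond)},\qquad
\mathbf n_b\cdot\boldsymbol\sigma=-\frac k3\ \ \text{(BO bond)}. \tag{1}
$$

For the two bonds $b,b'$ of a bridge with Si–O–Si angle $\theta<180^\circ$, we write $c=\cos\theta$ and $\mathbf n_{b'}=c\,\mathbf n_b+\sin\theta\,\boldsymbol\tau_b$. The azimuth of the unit vector $\boldsymbol\tau_b$ in its tetrahedron is the torsion angle of $b$.

The bond extensions are $s_b=\mathbf n_b\cdot(\mathbf u_{\rm O}-\mathbf u_{\rm Si})$, and the potential is of the Kirkwood type:

$$
V=\frac12\sum_b\alpha_bs_b^2+\frac\beta2\sum_{\rm OSiO}(r\,\delta\varphi)^2+\frac{\beta'}2\sum_{\rm SiOSi}(r\,\delta\theta)^2+V_{\rm Na}. \tag{2}
$$

Here $\alpha_b=\alpha_B$ for Si–BO bonds, $\alpha_b=\alpha_N$ for Si–NBO bonds, and $V_{\rm Na}$ contains the Na–O springs. We use two models.

* **Random-torsion model.** All terms of Eq. (2) are kept. The angles $\theta$ have a common arbitrary distribution, the torsions are uniform, and all these variables are independent. Moments are averaged over them, and a bar over a function of $\theta$ denotes its mean. This hypothesis can be realized exactly on a tree. For a network with rings it is an assumption on local statistics, needed only for two adjacent tetrahedra and their bridges.
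* **Central-force model.** We set $\beta=\beta'=V_{\rm Na}=0$ and take a single angle $\theta$, as in Ref. [7]. Rings and torsions are arbitrary, and no average is taken.

### 2.2 Raman spectra calculations

We study the isotropic part $I_{VV}-\frac43I_{VH}$ of the reduced spectrum. In the BPA the trace of a bond polarizability depends only on the bond length. The mean polarizability therefore changes by $\sum_ba_bs_b$, with $a_b=a_B$ or $a_N$, whatever the anisotropy parameters are. We neglect the small Na–O polarizability and put $d=a_N-a_B$.

Let $\mathbf R_B$ and $\mathbf R_N$ be the gradients, in mass-weighted coordinates, of the total Si–BO and Si–NBO extensions. Put $\mathbf R=a_B\mathbf R_B+a_N\mathbf R_N$. The dynamical matrix $D$ has eigenvalues $z_p=\omega_p^2$ and orthonormal eigenvectors $\mathbf e_p$. The spectrum and its moments are

$$
dI(z)=\frac1N\sum_p(\mathbf R\cdot\mathbf e_p)^2\,\delta(z-z_p)\,dz,\qquad
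I_j=\int z^j\,dI=\frac{\mathbf R\cdot D^j\mathbf R}{N}. \tag{3}
$$

Since $\sum_b\mathbf n_b=0$, the vector $\mathbf R$ corresponds to the displacements

$$
\mathbf u_{\rm BO}=A_B(\mathbf n_b+\mathbf n_{b'}),\quad
\mathbf u_{\rm NBO}=A_N\mathbf n_b,\quad
\mathbf u_{\rm Si}=-A_S\boldsymbol\sigma,\quad
\mathbf u_{\rm Na}=0, \tag{4}
$$

with $A_B=a_B/m$, $A_N=a_N/m$ and $A_S=d/M$. Then $NI_0$ is the sum of mass $\times|\mathbf u|^2$ over the atoms, and $NI_1=2V(\mathbf u)$. Likewise $NI_2$ is the sum of $|\mathbf F|^2/$mass, where $\mathbf F$ is the force produced by $\mathbf u$.

## 3. Results

**Theorem 1 (sum rules).** *For any dynamical matrix,*

$$
I_0=m\left[\bar kA_N^2+(4-\bar k)(1+\bar c)A_B^2\right]+\tfrac13MA_S^2\langle q\rangle . \tag{5}
$$

*In the random-torsion model and in the central-force model,*

$$
I_1=W_0+W_1\langle q\rangle-W_2\langle qk\rangle, \tag{6}
$$

*where*

$$
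\begin{aligned}
W_0&=\alpha_N\bar kA_N^2+(4-\bar k)A_B^2\left[\alpha_B\overline{(1+c)^2}+\left(\tfrac32\beta+2\beta'\right)\overline{\sin^2\theta}\right]+W_{\rm Na},\\
W_1&=\tfrac23A_S\left[\alpha_NA_N-\alpha_B(1+\bar c)A_B\right]+\tfrac19A_S^2(4\alpha_N+16\beta+6\beta'),\\
W_2&=\tfrac19A_S^2(\alpha_N-\alpha_B+2\beta').
\end{aligned}
$$

*The term $W_{\rm Na}=2V_{\rm Na}(\mathbf u)/N$ depends on the sodium environment of the oxygens but not on the labels $k_i$. If $V_{\rm Na}=0$, then in both models*

$$
I_2=\langle h(k)\rangle-\frac{\bar c}{m}\left(\frac{\alpha_BA_S}{3}\right)^2\Gamma, \tag{7}
$$

*with a function $h$ that does not depend on the network.*

*Proof.* There are $\bar k$ NBO and $(4-\bar k)/2$ BO per silicon, and $|\mathbf n_b+\mathbf n_{b'}|^2=2(1+c)$. Eq. (5) follows from Eqs. (1) and (4).

For $I_1$ we add the terms of Eq. (2). By Eq. (1), the extensions of the NBO and BO bonds are

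$$
s_N=A_N+\tfrac13A_S(4-k),\qquad s_B=A_B(1+c)-\tfrac13A_Sk . \tag{8}
$$

They contribute $\langle\alpha_Nk\,s_N^2+\alpha_B(4-k)\overline{s_B^2}\rangle$.

Let $P_b$ be the projector perpendicular to $\mathbf n_b$. The transverse part of $\mathbf u_{\rm O}-\mathbf u_{\rm Si}$ is

$$
\mathbf t_b=A_SP_b\boldsymbol\sigma+A_B\sin\theta\,\boldsymbol\tau_b ,
$$

where the second term is absent for an NBO. For two bonds $b,l$ of one tetrahedron,

$$
r\,\delta\varphi=-(\mathbf t_b\cdot\mathbf v_{bl}+\mathbf t_l\cdot\mathbf v_{lb}),\qquad \mathbf v_{bl}=\tfrac{3}{\sqrt8}\left(\mathbf n_l+\tfrac13\mathbf n_b\right).
$$

All cross terms containing a vector $\boldsymbol\tau$ have zero mean. We have $\mathbf v_{bl}+\mathbf v_{lb}=\sqrt2(\mathbf n_b+\mathbf n_l)$ and $\sum_b\mathbf n_b\mathbf n_b^T=\frac43\mathbb 1$. The $\boldsymbol\sigma$ terms, squared and summed over the six angles, therefore give $\frac{16}3A_S^2|\boldsymbol\sigma|^2$. The three unit vectors $\mathbf v_{bl}$ at fixed $b$ are coplanar and $120^\circ$ apart, so $\sum_l(\boldsymbol\tau_b\cdot\mathbf v_{bl})^2=\frac32$. The O–Si–O contribution is thus

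$$
\beta\left\langle\tfrac{16}9A_S^2q+\tfrac32(4-k)A_B^2\,\overline{\sin^2\theta}\right\rangle .
$$

For a bridge between tetrahedra $i$ and $j$,

$$
-r\,\delta\theta=2A_B\sin\theta+A_S(\boldsymbol\sigma_i\cdot\boldsymbol\tau_b+\boldsymbol\sigma_j\cdot\boldsymbol\tau_{b'}). \tag{9}
$$

The cross terms again vanish. The mean of $(\boldsymbol\sigma\cdot\boldsymbol\tau_b)^2$ is $\frac12(q/3-k^2/9)=\frac29k(3-k)$. The Si–O–Si contribution is therefore

$$
\beta'\left\langle2(4-k)A_B^2\,\overline{\sin^2\theta}+\tfrac29A_S^2\,q(3-k)\right\rangle .
$$

Adding the three contributions and $W_{\rm Na}$ gives Eq. (6).

For $I_2$ let $f_b=\alpha_bs_b$ be the bond tensions, and consider first central forces. An NBO contributes $f_N^2/m$, and a silicon contributes $(f_N-f_B)^2q/3M$. A BO contributes

$$
\frac{|f_b\mathbf n_b+f_{b'}\mathbf n_{b'}|^2}{m}=\frac{(1+c)(f_b^2+f_{b'}^2)-c\,(f_b-f_{b'})^2}{m}. \tag{10}
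$$

By Eq. (8), $f_b-f_{b'}=-\frac13\alpha_BA_S(k_i-k_j)$. This gives Eq. (7) with

$$
h(k)=\frac{kf_N^2+(4-k)(1+c)f_B^2}{m}+\frac{q\,(f_N-f_B)^2}{3M}. \tag{11}
$$

It remains to show that in the random-torsion model no other term couples two labels.

* The force on an NBO involves only the label of its own tetrahedron.
* The force on silicon $i$ involves a neighbor $j$ only through $\boldsymbol\sigma_j\cdot\boldsymbol\tau_{b'}$ in Eq. (9). These terms have zero mean and are independent of each other and of the rest of the force. Each adds a function of $k_j$ alone.
* For a BO, hold the plane and the angle of the bridge fixed. The force is $\mathbf F_0+\mathbf F_i+\mathbf F_j$. Here $\mathbf F_0$ collects the bending forces due to the displacement of this BO itself and contains no label. The parts $\mathbf F_i$ and $\mathbf F_j$ come from the two sides and are independent. Rotating tetrahedron $i$ about $\mathbf n_b$ averages the bending part of $\mathbf F_i$ to zero, so the mean of $\mathbf F_i$ is $-f_b\mathbf n_b$. The only term of the mean square force containing both labels is thus $2cf_bf_{b'}$, as in Eq. (10).

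A function of $k_i$ summed over the bridges of $i$ is again a function of $k_i$. This proves Eq. (7). ∎

The sum rules can be inverted. Put $k'=\bar k-4x_0=x_3+2x_2+3x_1$. From $\langle q\rangle=3x_3+4x_2+3x_1$ and $\langle qk\rangle=3x_3+8x_2+9x_1$ we obtain

$$
x_2=\frac{\langle qk\rangle-3k'}{2},\quad
x_3=\frac{\langle q\rangle-k'}{2}-x_2,\quad
x_1=\frac{k'-x_3-2x_2}{3},\quad
x_4=1-\sum_{n<4}x_n . \tag{12}
$$

**Corollary.** *In either model, suppose that the constants in Theorem 1 are known and that $W_2\neq0$.*

*(a) If $x_0=0$, then $I_0$ and $I_1$ determine $x_1,\dots,x_4$ through Eqs. (5), (6) and (12).*

*(b) If $V_{\rm Na}=0$ and $\bar c\ne0$, two networks with equal fractions $x_n$ and different $\Gamma$ have different spectra. Hence no fixed partial spectra $I^{(n)}$, of any shape, satisfy $I=\sum_nx_nI^{(n)}$ for all networks.*

Part (b) follows from Eq. (7). It does not rely on specially ordered networks. For randomly connected $Q^3$ and $Q^4$ units, $\Gamma=12x_3x_4/(3x_3+4x_4)$, which is not linear in the fractions.

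We next determine how the whole spectrum depends on $a_B$ and $a_N$. Put

$$
\kappa_B=\frac{\alpha_B(1+c)}m,\qquad\kappa_N=\frac{\alpha_N}m,\qquad\Delta=\kappa_N-\kappa_B\neq0 .
$$

Let $\boldsymbol\xi=\mathbf R_B+\mathbf R_N$, and let $d\mu$ be the spectrum (3) with $\mathbf R$ replaced by $\boldsymbol\xi$. It contains no BPA parameter.

**Theorem 2 (factorization).** *In the central-force model, on any network,*

$$
dI(z)=E(z)^2\,d\mu(z),\qquad E(z)=a_B+d\,\frac{z-\kappa_B}{\Delta}. \tag{13}
$$

*For an arbitrary geometry and dynamical matrix, including an* ab initio *one, choose any $\kappa_B\neq\kappa_N$ and define $\boldsymbol\rho=D\boldsymbol\xi-\kappa_B\mathbf R_B-\kappa_N\mathbf R_N$. Then for every frequency window $J$,*

$$
\left|\Big(\int_JdI\Big)^{1/2}-\Big(\int_JE^2d\mu\Big)^{1/2}\right|\le\frac{|d|\,\|\boldsymbol\rho\|}{|\Delta|\sqrt N}. \tag{14}
$$

*Proof.* By definition $(D-\kappa_B)\boldsymbol\xi=\Delta\mathbf R_N+\boldsymbol\rho$. Therefore

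$$
\mathbf R=a_B\boldsymbol\xi+d\,\mathbf R_N=E(D)\boldsymbol\xi-\frac d\Delta\boldsymbol\rho .
$$

Projecting onto the modes in $J$ and using the triangle inequality gives Eq. (14).

In the central-force model, $\boldsymbol\xi$ is the field (4) with $A_B=A_N=1/m$ and $A_S=0$. By Eq. (8) it produces the tension $\kappa_B$ in every BO bond and $\kappa_N$ in every NBO bond. Hence $D\boldsymbol\xi=\kappa_B\mathbf R_B+\kappa_N\mathbf R_N$, i.e. $\boldsymbol\rho=0$. ∎

In particular, in every mode of the central-force model,

$$
(z_p-\kappa_B)\,\mathbf R_B\cdot\mathbf e_p=(\kappa_N-z_p)\,\mathbf R_N\cdot\mathbf e_p . \tag{15}
$$

Without NBO, $\boldsymbol\xi$ is itself an eigenvector, and we recover the single band-edge line of Refs. [8,9].

The factorization removes the need for a calibration. We define

$$
z_\pm=\frac{\alpha_B(1\pm c)}m+\frac{4\alpha_B}{3M},\qquad z_N=\kappa_N+\frac{4\alpha_N}{3M}.
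$$

**Theorem 3 (complete speciation).** *Consider the central-force model with known masses, force constants, angle $\theta$ and composition $0<\bar k<4$. Assume that*

$$
\alpha_N\ne\alpha_B,\qquad z_+<\kappa_N<\frac{\alpha_B(1-c)}{m},\qquad\frac{\kappa_B}{\kappa_N}<\frac{a_B}{a_N}<1 . \tag{16}
$$

*Then, for every network, the spectrum $dI$ given up to an unknown factor determines $a_B/a_N$, all five fractions $x_0,\dots,x_4$, and $\Gamma$.*

*Proof.* The unknown factor can be absorbed into $a_B$ and $a_N$, which we take positive. The conditions (16) imply $\Delta>0$ and $c<0$.

*Step 1: the BPA parameters.* We have $E(z)=(d/\Delta)(z+z_0)$, where $z_0=a_B\Delta/d-\kappa_B$ is positive by (16). Eqs. (5) and (6) with $A_S=0$ show that the first two moments of $\mu$ are known from the composition:

$$
\mu_0=\frac{(4-\bar k)(1+c)+\bar k}{m},\qquad
\mu_1=\frac{\kappa_B(4-\bar k)(1+c)+\kappa_N\bar k}{m}.
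$$

By Eq. (13), $t=z_0$ solves

$$
\frac{\int z\,(z+t)^{-2}dI}{\int(z+t)^{-2}dI}=\frac{\mu_1}{\mu_0}. \tag{17}
$$

The derivative of the left side with respect to $t>0$ is $-2\,{\rm Cov}\big(z,(z+t)^{-1}\big)$, taken in the normalized measure $(z+t)^{-2}dI$. It is strictly positive unless the spectrum is a single line. A single line would make $\boldsymbol\xi$ an eigenvector of $D$. This is impossible, because $\mathbf R_B$ and $\mathbf R_N$ are linearly independent and $\kappa_B\ne\kappa_N$. Thus $z_0$ is the unique positive root of Eq. (17), and

$$
d^2=\frac{\Delta^2}{\mu_0}\int\frac{dI}{(z+z_0)^2},\qquad a_B=\frac{d\,(z_0+\kappa_B)}{\Delta}.
$$

*Step 2: the isolated tetrahedra.* On a $Q^0$ unit, $\mathbf R$ is an eigenvector with eigenvalue $\kappa_N$ and squared norm $4a_N^2/m$. We show that the rest of the network has no mode near $\kappa_N$.

Consider a mode of the rest of the network with eigenvalue $z>0$. Let $f_b$ be its tensions, and $S_i$ their sum over tetrahedron $i$. Projecting the equations of motion on bond $b$ gives

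$$
\frac{zf_b}{\alpha_b}=\frac{f_b+cf_{b'}}m+\frac{4f_b-S_i}{3M},
$$

with $f_{b'}=0$ for an NBO. For $z\ne z_\pm,z_N$ this is equivalent to

$$
f_b=US_i\ \ \text{(NBO)},\qquad f_b\pm f_{b'}=U_\pm(S_i\pm S_j)\ \ \text{(BO)}, \tag{18}
$$

where

$$
U=\frac{\alpha_N}{3M(z_N-z)},\qquad U_\pm=\frac{\alpha_B}{3M(z_\pm-z)} .
$$

Multiplying each tension by the $S_i$ of its tetrahedron and summing yields

$$
\sum_iS_i^2=U\sum_ik_iS_i^2+\frac12\sum_{(ij)}\left[U_+(S_i+S_j)^2+U_-(S_i-S_j)^2\right].
$$

For $z_+<z<\min(z_-,z_N)$ we have $U_+<0<U_-$. Using $(S_i-S_j)^2\le2(S_i^2+S_j^2)$, we find

$$
\sum_iS_i^2\le\sum_i\left[k_iU+(4-k_i)U_-\right]S_i^2 .
$$

At $z=\kappa_N$ we have $U=\frac14$, and $U_-<\frac14$ by (16). The bracket is then smaller than 1 for every $k_i\le3$. It is continuous and increasing in $z$, so it is smaller than 1 on an interval $(z_+,\zeta)$, where $\zeta>\kappa_N$ does not depend on the network. For $z$ in this interval all $S_i$ vanish. By Eq. (18) all tensions then vanish, which contradicts $z>0$. Consequently

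$$
x_0=\frac{m}{4a_N^2}\int_{(z_+,\zeta)}dI .
$$

*Step 3: the other fractions.* All the constants of Theorem 1 are now known, and $W_2\neq0$. Eq. (5) gives $\langle q\rangle$, Eq. (6) gives $\langle qk\rangle$, and Eq. (12) gives the fractions. Eqs. (7) and (11) then give $\Gamma$. ∎

## 4. Discussion

We apply these results to NS4 with the constants of Ref. [1], inserted in Eq. (2): $\alpha_B=465$, $\alpha_N=655$, $\beta=35$ and $\beta'=14$ N/m. We take $a_N=1$ and $a_B=0.5$, the values of the stretching derivatives used there. We also take $m=16$ amu, $M=28.09$ amu and $\theta=144^\circ$, close to the mean angle found in Ref. [4]. With $z$ in N m$^{-1}$ amu$^{-1}$, the wavenumber is $130.3\sqrt z$ cm$^{-1}$. We obtain

$$
\kappa_B=5.55,\quad\kappa_N=40.94,\quad z_+=27.62,\quad z_-=74.65,\quad z_N=72.03,\quad z_0=29.8,
$$

and $\alpha_B(1-c)/m=52.57$. All the conditions (16) hold. The window of Step 2 extends from 685 to 861 cm$^{-1}$.

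As a first check on the sum rules, we regard Eqs. (5) and (6) as the mass and stiffness forms of three free amplitudes $A_B,A_N,A_S$. For $x_3=x_4=\frac12$ and $W_{\rm Na}=0$, this $3\times3$ problem has lines at 336, 512 and 1087 cm$^{-1}$. They carry 2%, 35% and 63% of the intensity. The two strong lines are close to the measured bands at 520 and 1100 cm$^{-1}$ [1]. This Rayleigh–Ritz spectrum has the exact moments $I_0$ and $I_1$, but its line positions are estimates and not bounds on the peaks.

If only $Q^2$, $Q^3$ and $Q^4$ units are present, then $\langle q\rangle=3\bar k-2x_2$ and $\langle qk\rangle=3\bar k+2x_2$. Theorem 1, with both bending terms included, gives

$$
\frac{I_1}{I_0}=\frac{2.272+W_{\rm Na}-1.151\,x_2}{0.04614-0.00593\,x_2}.
$$

This function is strictly decreasing. The mean square frequency of the spectrum thus determines the speciation without absolute intensities. A change of 0.01 in $x_2$ changes the ratio by about 0.4%, which is the accuracy required of both the data and the constants.

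Eq. (15) accounts for the NBO dominance found numerically in Ref. [4]. Let $X_B=\mathbf R_B\cdot\mathbf e_p$ and $X_N=\mathbf R_N\cdot\mathbf e_p$. By the equations of motion of the oxygens in the central-force model, the NBO, Si and BO atoms contribute the amplitudes

$$
a_N\frac{\kappa_N}{z}X_N,\qquad d\left(1-\frac{\kappa_N}{z}\right)X_N,\qquad a_B\frac{\kappa_B}{z}X_B .
$$

At 1100 cm$^{-1}$ their partial intensities are 56%, 8% and less than 0.1% of the total, on every network. The remainder is interference.

We now turn to the excess intensity at 920 cm$^{-1}$. By Eq. (13), the BPA parameters affect the ratio of the intensities at 920 and 1100 cm$^{-1}$ only through the ratio of the two values of $E^2$. This factor is 0.62 for the parameters above. It ranges from 0.45 to 1 as $a_B/a_N$ goes from 0 to 1. In the central-force model, no adjustment in this range can lower the relative intensity by more than 27%.

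The connectivity has a much larger effect. Consider two central-force NS4 networks with $x_3=x_4=\frac12$ and no $Q^2$ units. In the first, the two species are not connected to each other ($\Gamma=0$). Eq. (18) with constant $S_i$ gives $U+3U_+=1$ for the $Q^3$ part. The high-frequency band is a single line at 1063 cm$^{-1}$.

In the second network, each $Q^3$ has three $Q^4$ neighbors, and each $Q^4$ has three $Q^3$ neighbors and one $Q^4$ neighbor ($\Gamma=\frac32$). This is the connectivity of a double sheet. The tensions generated by $\mathbf R$ are constant on the four classes of bonds, and the equations of motion preserve this property. The active modes therefore have one value of $S_i$ per species, and Eq. (18) gives

$$
\left[1-U-\tfrac32(U_++U_-)\right]\left[1-U_+-\tfrac32(U_++U_-)\right]=\tfrac94(U_+-U_-)^2 .
$$

The roots are $z=6.87$, 23.6, 54.32 and 70.70. The intensity of a mode is

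$$
z\,\frac{\left(\sum_ba_bf_b/\alpha_b\right)^2}{\sum_bf_b^2/\alpha_b}.
$$

Per pair of tetrahedra it equals 0.0183 and 0.0434 for the last two roots, which lie at 960 and 1095 cm$^{-1}$.

Thus 30% of the high-frequency intensity appears at 960 cm$^{-1}$. This is below the line of a pure $Q^2$ network in the same model, for which $2U+2U_+=1$ gives 1012 cm$^{-1}$. An assignment by band position would report a large population of less polymerized units, whereas Theorem 3 returns $x_2=x_1=0$. The coupling of $Q^3$ and $Q^4$ units is therefore a possible source of the shoulder, in addition to an excess of $Q^2$ units. Its share in the particular sample of Ref. [1] cannot be decided without the coordinates.

These results have definite limits. The inversion uses the whole spectrum and requires known force constants. Real tetrahedra are distorted, and the Si–O–Si angle depends somewhat on the species [4]. Theorem 3 is proved only for central forces and a single angle. For an *ab initio* matrix, Eq. (14) bounds the error of the factorization by a residual which costs one Hessian–vector product, but we have not evaluated it. Finally, we do not determine the anisotropy parameters of the depolarized spectrum, which drop out of the isotropic part.

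## 5. Conclusions

We have obtained size-independent relations between the isotropic Raman spectrum of a binary silicate and its network. With bending forces and angular disorder included, two moments depend on the network only through the $Q^n$ fractions, and they determine up to four of these. The next moment depends on how the species are connected, which excludes an exact decomposition into fixed $Q^n$ spectra.

In the central-force model, the BPA parameters enter only through an explicit quadratic envelope. One uncalibrated spectrum then determines their ratio, all five $Q^n$ fractions and the pair correlation $\Gamma$, on any network. In this model the speciation can be recovered exactly, although a band at the position attributed to $Q^2$ units does not prove that such units are present.
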